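\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\setlist[enumerate]{label=(\roman*), itemsep=0pt}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cat}{{}^\frown}

\begin{document}

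\title{Closed families of compacta\\ and Minc's problem on spirals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which classes of compacta are realized, up to homeomorphism, by a closed subset of the hyperspace of the Hilbert cube. We prove that every analytic class has such a realization after countably many polyhedra are added to it, and that nothing has to be added to an analytic class of ANRs. In particular, there is a compactum whose components are, up to homeomorphism, exactly the Peano continua. This answers a question of Bartoš, Bobok, van Mill, Pyrih, and Vejnar.

Then we solve, for every locally connected continuum $X$, the problem of Minc from which this subject arose. The spirals over $X$ are the components of a compactum if and only if $X$ is a circle or can be compressed into a proper part of itself. The decomposition into components can be made continuous if and only if $X$ is an arc or a circle.

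\medskip\noindent
\emph{Classification:} 54H05, 54B20, 54F15, 54C55.

\noindent
\emph{Keywords:} compactifiable class, hyperspace, analytic set, inverse limit, Peano continuum, compactification of a ray.
\end{abstract}

\section{Introduction}

A \emph{compactum} is a nonempty compact metrizable space, a \emph{continuum} is a connected compactum, and maps are continuous unless stated otherwise. We fix a compatible metric $d$ on the Hilbert cube $Q = [0,1]^\omega$ and use the same letter for the supremum distance of maps. The open $\eps$-neighborhood of a set $A$ is $N_\eps(A)$, and $\K(Q)$ is the space of compacta in $Q$ with the Hausdorff metric $d_H$. We write $K_n \to K$ for convergence in $\K(Q)$, and $K_n \to^+ K$ if every neighborhood of $K$ contains almost all $K_n$. Two classes of spaces are \emph{equivalent} if they represent the same homeomorphism types.

A \emph{spiral over} a nondegenerate continuum $X$ is a metrizable compactification of $[0,\infty)$ whose remainder is homeomorphic to $X$. Let $\Sp(X)$ be the class of all of them. Minc \cite[Questions 1 and 2]{Minc} asked whether there is a compactum whose family of components is equivalent to $\Sp(X)$, and whether the decomposition into components can be continuous.

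This led Bartoš, Bobok, van Mill, Pyrih, and Vejnar \cite{BBMPV} to the following notions. A class is \emph{compactifiable} if it is equivalent to the family of fibers of a map between compact metrizable spaces, and \emph{Polishable} if the same holds with Polish spaces. The word \emph{strongly} is added if the map can be taken closed and open. A class of continua is compactifiable exactly when it is equivalent to the family of components of a compact metrizable space, and the strong version corresponds to a continuous decomposition. We will use the following known facts.

\begin{theorem}[\cite{BBMPV}, {\cite[Theorem 3.6]{Bartos}}]\label{known}
Let $\C$ be a nonempty class of compacta.
\begin{enumerate}
\item $\C$ is compactifiable if and only if it is equivalent to the range of an upper semicontinuous function from a compactum to $\K(Q)$.
\item $\C$ is strongly compactifiable if and only if it is equivalent to a closed subset of $\K(Q)$, and if and only if it is equivalent to an $F_\sigma$ subset.
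\item $\C$ is strongly Polishable if and only if it is equivalent to an analytic subset of $\K(Q)$. In that case the family of all copies in $Q$ of members of $\C$ is analytic.
\item These three properties are preserved by countable unions.
\end{enumerate}
\end{theorem}

The passage from $F_\sigma$ to closed families is the main result of Bartoš \cite{Bartos}. We show that closed families reach much further.

\begin{theorem}\label{mainA}
A Polishable class of compacta is strongly compactifiable in each of the following cases.
\begin{enumerate}
\item It contains all compact polyhedra.
\item It consists of continua and contains all connected compact polyhedra.
\item It consists of absolute neighborhood retracts (ANRs).
\end{enumerate}
\end{theorem}

So, apart from countably many homeomorphism types, every analytic family is equivalent to a closed one. The class of Peano continua, which is the subject of \cite[Question 4.20]{BBMPV} and is proposed in \cite[Question 3.8]{Bartos} as a candidate for having no closed realization, does have one. We also obtain, in ZFC, a compactum with exactly $\aleph_1$ homeomorphism types of components.

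The answer to Minc's problem involves the following property.

\begin{definition}\label{compressible}
A continuum $X \subseteq Q$ is \emph{compressible} if for every $\eps > 0$ there are a compactum $Z \subsetneq X$, a map $r\colon Q \to Q$, and maps $u_n\colon X \to Q$, $n \in \omega$, such that
\[
 r[X] \subseteq N_\eps(X), \qquad d(r u_n, \id_X) < \eps, \qquad u_n[X] \to Z.
\]
\end{definition}

For an ANR this says that $\id_X$ is a uniform limit of compositions $ru$ of self-maps of $X$ with $u$ not surjective (Example~\ref{examples}).

\begin{theorem}\label{mainB}
Let $X$ be a nondegenerate Peano continuum.
\begin{enumerate}
\item $\Sp(X)$ is compactifiable if and only if $X$ is a circle or is compressible.
\item $\Sp(X)$ is strongly compactifiable if and only if $X$ is an arc or a circle.
\end{enumerate}
\end{theorem}

Thus the spirals over a circle are the components of a compactum with continuous decomposition. The spirals over a disc are the components of a compactum, but never with continuous decomposition. The spirals over a $2$-sphere are not the components of any compactum. Without local connectedness our answer is partial: $\Sp(X)$ is strongly compactifiable if $X$ is arc-like, and it is not if $X$ contains a triod.

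The closest earlier result is in \cite[Section 5]{BBMPV}, where the construction of a universal arc-like continuum \cite[Theorem 12.22]{Nadler} is adapted to show that the class of \emph{all} $\mathcal P$-like spaces is compactifiable for every countable class $\mathcal P$. We take from there the idea of composing inverse limits. The new points are that an arbitrary analytic set of inverse sequences can be singled out, and that the spaces arising from finite stages can be exchanged for members of the given class. Vejnar \cite{Vejnar} settled a different variant of Minc's problem by showing that the spirals over an arc cannot be composed so that each type occurs only once.

Section~\ref{limits} contains two general criteria for compactifiability, and Theorem~\ref{mainA} is derived in Section~\ref{polyhedra}. The positive part of Theorem~\ref{mainB} is proved in Section~\ref{positive} and the negative part in Section~\ref{negative}.

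\section{Classes of inverse limits}\label{limits}

First we note that for compacta the two versions of Polishability agree.

\begin{observation}\label{polishable}
Every Polishable class of compacta $\C$ is strongly Polishable. Indeed, let $q\colon A \to B$ be a map of Polish spaces with compact fibers. By \cite[Theorem 28.8]{Kechris} the function $b \mapsto q^{-1}(b)$ from $B$ to $\K(A)$ is Borel. After embedding $A$ into $Q$, its range is an analytic subset of $\K(Q)$.
\end{observation}

\begin{observation}\label{analytic}
Let $\C$ be a Polishable class of compacta. Suppose that an inverse sequence of compacta in $Q$ depends on a parameter from a Borel subset of a Polish space, and that the graph of each bonding map varies continuously in $\K(Q \times Q)$. Then the set of parameters for which the limit is homeomorphic to a member of $\C$ is analytic. This follows from Theorem~\ref{known}(iii), because the limit is an upper semicontinuous, and hence Borel, function of the parameter with values in $\K(Q^\omega)$.
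\end{observation}

We also need the following approximation theorem.

\begin{theorem}[Brown {\cite[Theorem 3]{Brown}}]\label{brown}
Let $(X_k, f_k)$ be an inverse sequence of compacta, and for every $k$ let $M_k$ be a set of maps $X_{k+1} \to X_k$ whose uniform closure contains $f_k$. Then there are $g_k \in M_k$ such that $\varprojlim (X_k, g_k)$ is homeomorphic to $\varprojlim (X_k, f_k)$.
\end{theorem}

In the first criterion, a surjection between compacta in $Q$ is identified with its graph, an element of $\K(Q \times Q)$. The domain and the range depend continuously on the graph. If surjections $p_n$ converge to a surjection $p$, and points $x_n$ of their domains converge to $x$, then $p_n(x_n) \to p(x)$.

\begin{theorem}\label{sigma}
A Polishable class of compacta $\C$ is strongly compactifiable if and only if there is a $\sigma$-compact family $\M$ of surjections between copies of members of $\C$ such that every member of $\C$ is homeomorphic to the limit of an inverse sequence with bonding maps in $\M$.
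\end{theorem}

\begin{proof}
If $\C$ is equivalent to a closed family, take the identity maps of its members.

Conversely, let $\M = \bigcup_j \M_j$ with $\M_j$ compact. By Observation~\ref{analytic}, the set of inverse sequences $(p_k) \in \M^\omega$ whose limit is a copy of a member of $\C$ is analytic. So it is the projection of a closed set $F \subseteq \K(Q\times Q)^\omega \times \omega^\omega$. Put
\[
 P := \{(p,j,l) : j,l \in \omega,\ p \in \M_j\},
\]
and let $P^+ = P \cup \{\infty\}$ be the one-point compactification. The function $w$ given by $w(p,j,l) := 2^{-j-l}$ and $w(\infty) := 0$ is continuous on $P^+$. Let $G$ be the closed subset of $P^\omega$ consisting of the sequences $(p_k,j_k,l_k)_k$ with $((p_k),(l_k)) \in F$. Let $B$ be the closure of $G$ in $P \times P^+ \times P^+ \times \cdots$. The space $B$ is $\sigma$-compact.

For $b \in B$ let $k(b) \geq 1$ be the least $k$ with $b_k = \infty$, and let $k(b) := \omega$ if there is none. In the latter case $b \in G$. The coordinates $b_k$, $k < k(b)$, give a finite or infinite inverse sequence of surjections $p_k\colon D_{k+1} \to D_k$ from $\M$. The functions $c_k(b) := \prod_{i<k} w(b_i)$ are continuous, and $c_k(b) > 0$ exactly when $k \leq k(b)$. We put
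\[
 \Phi(b) := \{(c_k(b)\, x_k)_{k \in \omega} : (x_k) \text{ is a thread of this sequence}\} \subseteq Q^\omega,
\]
where the coordinates with $k > k(b)$ are $0$. If $k(b)$ is finite, $\Phi(b)$ is homeomorphic to $D_{k(b)}$. Otherwise it is homeomorphic to the inverse limit. Hence $\Phi[B]$ is equivalent to $\C$.

We check that $\Phi$ is continuous. Let $b^n \to b$. For each finite $k \leq k(b)$, the first $k$ bonding maps of $b^n$ are eventually defined and converge to those of $b$. For $k > k(b)$ we have $c_k(b^n) \to 0$. Therefore every cluster point of a sequence $y^n \in \Phi(b^n)$ lies in $\Phi(b)$.

On the other hand, let $y \in \Phi(b)$ come from a thread $(x_i)$, and let $k \leq k(b)$ be finite. Choose points $x^n_k \to x_k$ in the $k$-th spaces of $b^n$ and extend them to threads, which is possible by surjectivity. The resulting points of $\Phi(b^n)$ converge to $y$ in the coordinates $0, \dots, k$, and in all coordinates if $k = k(b)$. If $k(b) = \omega$, then $k$ can be arbitrarily large. In both cases the distance from $y$ to $\Phi(b^n)$ tends to $0$.

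So $\Phi[B]$ is $F_\sigma$, and Theorem~\ref{known}(ii) applies.
\end{proof}

In the second criterion the terms of the inverse sequences need not belong to the class. They only have to be approximated by its members in the following sense, which is related to Borsuk's fundamental metric \cite{Borsuk77}.

\begin{definition}
A compactum $E$ is \emph{dominated} by a class $\C$ if for every map $g\colon E \to Q$ and every $\eps > 0$ there are a copy $Y \subseteq Q$ of a member of $\C$, a map $r\colon Q \to Q$, and maps $u_n\colon E \to Q$ such that
\[
 r[Y] \subseteq N_\eps(g[E]), \qquad d(r u_n, g) < \eps, \qquad u_n[E] \to^+ Y.
\]
It is \emph{strongly dominated} if we can also have $u_n[E] \to Y$.
\end{definition}

Every map from a compactum in $Q$ to $Q$ extends over $Q$. So it is enough to check the condition for one embedding $g$, and every member of $\C$ is strongly dominated by $\C$.

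\begin{theorem}\label{countable}
Let $\C$ be a Polishable class of compacta and let $\E$ be a countable class of compacta. Suppose that every member of $\C$ is homeomorphic to the limit of an inverse sequence of members of $\E$.
\begin{enumerate}
\item If every member of $\E$ is dominated by $\C$, then $\C$ is compactifiable.
\item If every member of $\E$ is strongly dominated by $\C$ and the bonding maps can be taken surjective, then $\C$ is strongly compactifiable.
\end{enumerate}
\end{theorem}

\begin{proof}
We may suppose that $\E \subseteq \K(Q)$. For every ordered pair of members of $\E$ fix a countable dense set of maps between them; in case (ii), fix a countable dense subset of the set of surjections. Let $M$ be the countable discrete set of all these maps. Let $A \subseteq M^\omega$ be the set of inverse sequences whose limit is a copy of a member of $\C$. It is analytic by Observation~\ref{analytic}, and its limits represent all members of $\C$ by Theorem~\ref{brown}.

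Split $A$ into countably many nonempty parts according to the initial space of the sequence. By Theorem~\ref{known}(iv), it suffices to find for each part $A'$ a (strongly) compactifiable class of copies of members of $\C$ that represents all limits of sequences from $A'$.

The set $A'$ is the projection of the set of branches of a pruned tree on $M \times \omega$. We enumerate the immediate successors of each node by $\omega$, allowing repetitions. This gives spaces $E_s \in \E$ for $s \in \omega^{<\omega}$ and commuting maps $p_{s,t}\colon E_t \to E_s$ for $s \subseteq t$, such that the sequences along the branches $f \in \omega^\omega$ are exactly the members of $A'$. Let $X_f$ be the limit along $f$, with projections $\pi_s\colon X_f \to E_s$ for $s \subseteq f$.

By recursion we choose embeddings $g_s\colon E_s \to Q$ with ranges $G_s$, numbers $\eps_s > 0$, and copies $Y_s \subseteq Q$ of members of $\C$ so that the following hold.
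\begin{enumerate}[label=(\alph*)]
\item $\eps_{s \cat n} \leq 2^{-n-1}\eps_s$.
\item If $x,y \in E_s$ and $d(p_{s',s}(x), p_{s',s}(y)) \geq 2^{-|s|}$ for some $s' \subseteq s$, then $d(g_s(x), g_s(y)) > 4\eps_s$.
\item $Y_s \subseteq N_{\eps_s}(G_s)$.
\item $d(g_{s \cat n}, g_s p_{s, s\cat n}) < \eps_s$.
\item $G_{s \cat n} \to^+ Y_s$, and in case (ii) $G_{s \cat n} \to Y_s$.
\end{enumerate}
The embedding $g_\emptyset$ is arbitrary. Given $g_s$, compactness yields $\eps_s$ satisfying (b) and the bound from (a). Let $Y$, $r$, $u_n$ witness the domination of $E_s$ for $g_s$ and $\eps_s/3$. Every map of a compactum to $Q$ can be approximated by embeddings. So we choose an embedding $r'\colon Q \to Q$ within $\eps_s/3$ of $r$, put $Y_s := r'[Y]$, and let $g_{s \cat n}$ be an embedding within $2^{-n}\eps_s/3$ of $r' u_n p_{s,s\cat n}$. Then (c)--(e) hold. In case (ii), conditions (d) and (e) also give $d_H(Y_s, G_s) \leq \eps_s$.

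Let $f \in \omega^\omega$. By (a) and (d), the maps $g_s\pi_s$, $s \subseteq f$, converge uniformly to a map $g_f\colon X_f \to Q$, and $d(g_f, g_s\pi_s) \leq 2\eps_s$. For distinct $x,y \in X_f$, the points $\pi_s(x), \pi_s(y)$ satisfy the hypothesis of (b) when $s$ is long enough. Hence $g_f$ is an embedding, as in the usual inductive convergence criterion.

Give $B := \omega^{<\omega} \cup \omega^\omega$ the topology generated by the cones $[s] := \{b \in B : s \subseteq b\}$ and their complements. It is a compactum, being homeomorphic to a closed subset of $2^{\omega^{<\omega}}$. Put $\Phi(s) := Y_s$ and $\Phi(f) := g_f[X_f]$. Summing the errors in (c) and (d), we obtain for all finite $s \subseteq t$ and all $b \in [t]$
\begin{equation}\label{estimate}
 \Phi(b) \subseteq N_{3\eps_s}(g_s p_{s,t}[E_t]), \qquad \text{and in case (ii)} \quad d_H(\Phi(b), G_s) \leq 2\eps_s.
\end{equation}

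The sets $\{s\} \cup \bigcup_{n \geq m} [s \cat n]$, $m \in \omega$, form a neighborhood base at $s$. So (a), (e), and \eqref{estimate} applied to the nodes $s \cat n$ show that $\Phi$ is upper semicontinuous at $s$, and continuous at $s$ in case (ii).

Now let $s \subseteq f \in \omega^\omega$. The sets $p_{s,t}[E_t]$, $s \subseteq t \subseteq f$, decrease to $\pi_s[X_f]$. By \eqref{estimate} we have $\Phi(b) \subseteq N_{6\eps_s}(\Phi(f))$ for all $b \in [t]$ once $t$ is long enough. In case (ii) we have $d_H(\Phi(b),\Phi(f)) \leq 4\eps_s$ for all $b \in [s]$. Thus $\Phi$ is upper semicontinuous on $B$, and continuous in case (ii). Its range is the required class.
\end{proof}

\section{Polyhedra, Peano continua, and ANRs}\label{polyhedra}

For $X, Y \in \K(Q)$ let $\varrho(X,Y)$ be the infimum of all $\eps$ for which there are surjections $X \to Y$ and $Y \to X$ moving every point by at most $\eps$. This is a metric, with the value $\infty$ allowed. It is the variant for surjections of Borsuk's metric of continuity \cite{Borsuk55}.

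\begin{lemma}\label{separable}
Every family of compact ANRs in $Q$ is separable with respect to $\varrho$.
\end{lemma}

\begin{proof}
A \emph{box} is a product of closed intervals with rational endpoints, almost all equal to $[0,1]$. Consider the finite unions of boxes and of points from a fixed countable dense subset of $Q$. There are countably many such sets, so it is enough to approximate every compact ANR $X$ by them. The isolated points of $X$ are finite in number and can be replaced by nearby points of the dense set. So we may suppose that there are none.

Cover $X$ by the interiors of boxes $B_1, \dots, B_m$ of diameter less than $\eps$, each interior meeting $X$. If the boxes are small enough, their union $P$ retracts onto $X$ by a map moving points by less than $\eps$.

For the other direction, choose nonempty open subsets $V_i$ of $X$ with pairwise disjoint closures such that $\overline{V_i} \subseteq B_i$. Each $V_i$ contains a Cantor set, which we map onto $B_i$. By the Tietze theorem this extends to a map $\overline{V_i} \to B_i$ fixing the boundary of $V_i$ in $X$. Together with the identity elsewhere we obtain a surjection $X \to P$ moving points by less than $\eps$.
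\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
By Freudenthal's theorem \cite{Freudenthal}, every compactum is the limit of an inverse sequence of compact polyhedra with surjective bonding maps. For a continuum these polyhedra are connected. There are countably many compact polyhedra up to homeomorphism, so (i) and (ii) follow from Theorem~\ref{countable}(ii).

For (iii), realize the class as $\C \subseteq \K(Q)$, and let $\E \subseteq \C$ be countable and $\varrho$-dense. Let $X \in \C$. Then $\id_X$ is a uniform limit of compositions of surjections $X \to E \to X$ with $E \in \E$. By Theorem~\ref{brown} there are $E_k \in \E$ and surjections $u_k\colon X \to E_k$ and $r_k\colon E_k \to X$ such that
\[
 X \cong \varprojlim (X, r_k u_k) \cong \varprojlim (E_k, u_k r_{k+1}).
\]
Again Theorem~\ref{countable}(ii) applies.
\end{proof}

\begin{corollary}
The class of all Peano continua is strongly compactifiable.
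\end{corollary}

\begin{proof}
The Peano continua in $Q$ are the ranges of the maps $[0,1] \to Q$, so they form an analytic family. Every connected compact polyhedron is a Peano continuum.
\end{proof}

\begin{corollary}
There is a compactum whose components are dendrites and fall into exactly $\aleph_1$ homeomorphism types.
\end{corollary}

\begin{proof}
We start from a standard example. The linear orders on $\omega$ with transitive automorphism group form an analytic set. By Morel's classification \cite{Morel} they have exactly $\aleph_1$ isomorphism types. Isomorphism of countable linear orders is Borel reducible to homeomorphism of dendrites \cite{CDM}. The image of our set under a reduction is an analytic family of dendrites with exactly $\aleph_1$ types. Dendrites are ANRs, so this family is strongly compactifiable by Theorem~\ref{mainA}(iii).
\end{proof}

\section{Compactifiable classes of spirals}\label{positive}

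Let $X \subseteq Q$ be a nondegenerate continuum. We give $Q \times [0,1]$ the maximum metric, call the second coordinate the \emph{height}, and identify $X$ with $X \times \{0\}$. A map $\gamma\colon [0,\infty) \to Q$ \emph{approaches} $X$ if its set of cluster points at infinity is $X$. In that case
\[
 S_\gamma := X \cup \{(\gamma(t), 2^{-t}) : t \geq 0\} \subseteq Q \times [0,1]
\]
is a spiral over $X$. Its homeomorphism type does not change if we reparametrize $\gamma$, delete an initial segment of it, or replace it by an \emph{asymptotic} map, that is, by $\gamma'$ with $d(\gamma(t),\gamma'(t)) \to 0$. We record the following standard description.

\begin{lemma}\label{normal}
Every spiral over $X$ is homeomorphic to some $S_\gamma$, and $\Sp(X)$ is Polishable. If $X$ is a Peano continuum and $x \in X$, then $\gamma$ can be chosen with values in $X$ and with $\gamma(t) = x$ for arbitrarily large $t$.
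\end{lemma}

\begin{proof}
Let $S$ be a spiral with remainder $X$ and ray $\rho\colon [0,\infty) \to S$. Extend $\id_X$ to $e\colon S \to Q$ and put $\gamma := e\rho$. The identity on $X$ and the assignment $\rho(t) \mapsto (\gamma(t),2^{-t})$ form a continuous bijection $S \to S_\gamma$. The functions $\gamma \mapsto \overline{\gamma[k,\infty)}$ are Borel on the Polish space of maps $[0,\infty) \to Q$, so the maps approaching $X$ form a Borel set. The function $\gamma \mapsto S_\gamma$ is Borel as well, so its range is analytic.

Let $X$ be a Peano continuum. Choose $0 = t_0 < t_1 < \cdots$ tending to infinity with $\diam \gamma[t_j,t_{j+1}] \to 0$. Choose $x_j \in X$, infinitely many of them equal to $x$, with $d(x_j,\gamma(t_j)) \to 0$. Joining consecutive points $x_j$ by paths in $X$ with diameters tending to $0$ gives a map asymptotic to $\gamma$.
\end{proof}

\begin{proposition}\label{arclike}
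If $X$ is arc-like, then $\Sp(X)$ is strongly compactifiable.
\end{proposition}

\begin{proof}
Let $S \subseteq Q$ be a spiral with remainder $X$ and ray $\rho$. We recall why $S$ is arc-like. Take a surjection $X \to [0,1]$ with fibers of diameter less than $\eps$, and extend it to $f\colon S \to [0,1]$. Choose $t$ large with $\eta := f(\rho(t))$ small. By compactness, $\max(f,\eta)$ still has fibers of diameter less than $\eps$ on $X \cup \rho[t,\infty)$. Extend this function by mapping $\rho[0,t]$ injectively onto $[\eta - 1,\eta]$. So $S$ is arc-like, and hence it is an inverse limit of arcs with surjective bonding maps \cite[Chapter XII]{Nadler}.

By Theorem~\ref{countable}(ii) it remains to show that $[0,1]$ is strongly dominated by $\{S\}$. Given $g\colon [0,1] \to Q$, define $r(\rho(t)) := g(\min(t,1))$ and $r := g(1)$ on $X$, and extend $r$ over $Q$. For small $\delta$, let $u_n$ agree with $\rho$ on $[0,1-\delta]$ and map $[1-\delta,1]$ onto $\rho[1-\delta,n+1]$. Then $ru_n$ is close to $g$, and the ranges of $u_n$ converge to $S$.
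\end{proof}

In the next two proofs we use the fact that compatible surjections from a compactum onto the terms of an inverse sequence induce a homeomorphism onto the limit, provided they separate points.

\begin{proposition}\label{compress}
If $X$ is a compressible Peano continuum, then $\Sp(X)$ is compactifiable.
\end{proposition}

\begin{proof}
For $x \in X$ put $E_x := X \cup (\{x\} \times [0,1])$. Every spiral over $X$ is an inverse limit of copies of $E_x$. Indeed, take $\gamma$ with values in $X$ and times $0 < t_0 < t_1 < \cdots$ tending to infinity with $\gamma(t_k) = x$. Attach the interval $[0,t_k]$ to $X$ by identifying $t_k$ with $x$. Map $S_\gamma$ onto this space by the identity on $X$, sending the point of the ray with parameter $t$ to $t$ if $t \leq t_k$, and to $\gamma(t)$ otherwise. The same rule defines the bonding maps, and these surjections separate points.

By Theorem~\ref{countable}(i) it suffices to find $x$ such that $E_x$ is dominated by $\Sp(X)$. The projection $Q \times [0,1] \to Q$ retracts the above spiral $S_\gamma$ onto $X$, so it is enough that $E_x$ be dominated by $\{X\}$.

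For $\eps > 0$ take $Z$, $r$, $u_n$ from Definition~\ref{compressible}. Since $X$ is connected and locally arcwise connected, there is an arc $\alpha\colon [0,1] \to X$ with $\alpha^{-1}[Z] = \{0\}$ and $\diam r\alpha[0,1] < \eps$. Choose $x_n \in X$ with $u_n(x_n) \to \alpha(0)$. After passing to a subsequence, $x_n$ converges to a point $x^\eps$, and $d(r\alpha(0), x^\eps) \leq \eps$. Let $x$ be a cluster point of the points $x^\eps$ as $\eps \to 0$.

Let $\delta > 0$. Choose $\eps < \delta$ with $x^\eps$ so close to $x$ that, for large $n$, there is a path $\beta_n$ in $X$ from $x$ to $x_n$ of diameter less than $\delta$. Then the arc $\alpha$ lies in the open set $U := r^{-1}[N_{3\delta}(\{x\})]$. Take a map $\tau\colon Q \to [0,1]$ that vanishes on $Z \cup (Q \setminus U)$ and satisfies $\tau(\alpha(t)) = t$. The map $R := (r,\tau)\colon Q \to Q \times [0,1]$ sends $X$ into $N_{3\delta}(E_x)$.

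We extend $u_n$ over $\{x\} \times [0,1]$. On the heights in $[0,\delta]$ it follows $u_n\beta_n$, then the segment from $u_n(x_n)$ to $\alpha(0)$, and then $\alpha[0,\delta]$. For $t \geq \delta$ we put $u_n(x,t) := \alpha(t)$. The segments shrink to $\alpha(0)$, and $\tau u_n \to 0$ uniformly on $X$. Hence $u_n[E_x] \to^+ X$, and $d(Ru_n,\id_{E_x}) < 4\delta$ for large $n$.
\end{proof}

The circle is not compressible, and for it we use the first criterion.

\begin{proposition}\label{circle}
The class of spirals over the circle is strongly compactifiable.
\end{proposition}

\begin{proof}
We take $X = \RR/\ZZ$ and lift the maps from Lemma~\ref{normal}, so $S_\gamma$ is now defined for suitable $\gamma\colon [0,\infty) \to \RR$. A \emph{zigzag} is a piecewise linear function $\zeta\colon [0,\infty) \to \RR$ with slopes $\pm 1$ whose maximal intervals of monotonicity have length at least $1$. Note that $\diam \zeta[t,t+2] \geq 1$ for all $t$.

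\emph{Step 1. Every spiral over $X$ is homeomorphic to $S_{\zeta\lambda}$ for a zigzag $\zeta$ and a $1$-Lipschitz function $\lambda\colon [0,\infty) \to [0,\infty)$ tending to infinity.}

It is enough to find a continuous $\lambda$, since it can then be replaced by an asymptotic piecewise linear function and slowed down. Consider $S_\gamma$. If $\gamma$ tends to $\infty$ or to $-\infty$, a monotone $\zeta$ works. Otherwise $a := \liminf \gamma$ and $b := \limsup \gamma$ satisfy $b - a \geq 1$, because $\gamma$ approaches the whole circle. After an asymptotic change, $a \leq \gamma \leq b$, and each of $a,b$ that is finite is attained at arbitrarily large times.

Choose $t_*$ with $\diam \gamma[0,t_*] \geq 1$. Let $U$ be the set of all $t \geq t_*$ with $\gamma(t) = \max \gamma[0,t]$, and define $V$ in the same way with the minimum. These sets are closed, disjoint, and unbounded. So $U \cup V$ splits into consecutive compact blocks that tend to infinity and lie alternately in $U$ and in $V$. Let $s_j$ be the last point of the $j$-th block. Then $\gamma[s_j,s_{j+1}]$ is the interval with endpoints $\gamma(s_j)$ and $\gamma(s_{j+1})$, and its length $\ell_j$ is at least $1$. Let $\zeta$ be the zigzag running through these intervals in turn, and put
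\[
 \lambda(t) := \ell_0 + \dots + \ell_{j-1} + |\gamma(t) - \gamma(s_j)| \qquad \text{for } t \in [s_j,s_{j+1}].
\]
Then $\gamma = \zeta\lambda$ on $[s_0,\infty)$, and we delete the initial segment.

\emph{Step 2. The family of surjections.}

Let $\Gamma_m$ be the set of $1$-Lipschitz functions $\gamma\colon [0,\infty) \to \RR$ such that $|\gamma(0)| \leq m$ and $\diam \gamma[t,t+2] \geq 1$ for all $t \geq m$. Let $\Lambda_m$ be the set of $1$-Lipschitz functions $\mu\colon [0,\infty) \to [0,\infty)$ such that $\mu(0) = 0$ and $\mu(t) \geq t - m$ for all $t$. The pairs $(\gamma,\mu) \in \Gamma_m \times \Lambda_m$ with $\gamma\mu \in \Gamma_m$ form a compact set under locally uniform convergence.

Each such pair induces a surjection of spirals $S_{\gamma\mu} \to S_\gamma$, which is the identity on $X$ and acts by $\mu$ on the parameter of the ray. Its graph depends continuously on the pair, because the points of the graph with large parameter are uniformly close to the diagonal of $X$. The family $\M$ of these surjections, for all $m$, is therefore $\sigma$-compact.

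\emph{Step 3. The inverse sequences.}

Let $\zeta,\lambda$ be as in Step 1. Choose $t_0 < t_1 < \cdots$ tending to infinity such that $\lambda \geq \lambda(t_k)$ on $[t_k,\infty)$. Let $\lambda_k$ agree with $\lambda$ on $[0,t_k]$ and have slope $1$ afterwards. Let $\mu_k$ and $\nu_k$ be the identity on $[0,t_k]$, and for $t \geq t_k$ put
\[
 \mu_k(t) := t_k + \lambda_{k+1}(t) - \lambda(t_k), \qquad \nu_k(t) := t_k + \lambda(t) - \lambda(t_k).
\]
Then $\lambda_k\mu_k = \lambda_{k+1}$, $\lambda_k\nu_k = \lambda$, and $\mu_k\nu_{k+1} = \nu_k$. The surjections $S_{\zeta\lambda_{k+1}} \to S_{\zeta\lambda_k}$ induced by $\mu_k$ belong to $\M$. The functions $\nu_k$ tend to infinity, so they induce compatible surjections $S_{\zeta\lambda} \to S_{\zeta\lambda_k}$, and these separate points. Thus $S_{\zeta\lambda}$ is the limit of a sequence from $\M$, and Theorem~\ref{sigma} applies.
\end{proof}

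\section{Spirals over continua containing a triod}\label{negative}

A \emph{triod} is a union of three continua $M_0,M_1,M_2$ whose pairwise intersections are all equal to one continuum $K$, different from each $M_i$. In this section we show that a triod in the remainder obstructs compactifiability. We use a ray that visits the three legs in cyclic order many times, and so cannot be folded into a bounded part of another ray. Distinguishing spirals by such itineraries is an idea going back to Waraszkiewicz \cite{Waraszkiewicz}.

\begin{observation}\label{copy}
Compressibility depends neither on the metric nor on the embedding of $X$. Moreover, in Definition~\ref{compressible} we may take $Z \subsetneq X'$ and $r[X'] \subseteq N_\eps(X)$ for any copy $X' \subseteq Q$ of $X$. To see this, extend a homeomorphism $X' \to X$ and its inverse to self-maps $\varphi$ and $\psi$ of $Q$. The map $\psi\varphi$ is close to the identity near $X'$, so we may replace $r$ and $u_n$ by $r\psi$ and $\varphi u_n$, with an arbitrarily small additional error for large $n$.
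\end{observation}

\begin{theorem}\label{triod}
Let $X$ be a continuum containing a triod. Then $\Sp(X)$ is not strongly compactifiable. If it is compactifiable, then $X$ is compressible.
\end{theorem}

\begin{proof}
Let $X \subseteq Q$, and let $M_0,M_1,M_2$ and $K$ form a triod in $X$.

\emph{Step 1. The metric.}
Map each $M_i$ onto the segment from $0$ to the $i$-th unit vector of $\RR^3$, using a multiple of the distance from $K$. Extend this to $p\colon Q \to \RR^3$. Replace $d(x,y)$ by the maximum of $\|p(x) - p(y)\|_\infty$ and a small multiple of $d(x,y)$. In the new metric $\diam K < 1/100$, and there are points $b_i \in M_i$ with $d(b_i,M_j) \geq 1$ for $j \neq i$. Consequently,
\begin{equation}\label{fiber}
 \text{every map } X \to \RR \text{ has a fiber of diameter at least } 1.
\end{equation}
Indeed, if the value at $b_i$ is the middle one of the values at $b_0,b_1,b_2$, then it is also attained on the continuum $\bigcup_{j \neq i} M_j$.

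By boundary bumping \cite[Chapter V]{Nadler} there are continua $T_i$ with $K \subsetneq T_i \subseteq M_i$ whose union has diameter less than $1/100$. Fix $a_i \in T_i \setminus K$ and $o \in K$. Let $\eps \in (0,1/100)$ be any number such that $d(a_i,T_j) > 5\eps$ for $i \neq j$.

\emph{Step 2. A family of spirals.}
For $k \in \omega$ let $w_k$ be a concatenation of three loops at $o$, where the $i$-th loop lies in $N_{\eps 2^{-k}}(T_i)$ and passes through $a_i$. Let $v_k$ be a loop at $o$ whose range has Hausdorff distance less than $\eps 2^{-k}$ from $X$. For $z \in \omega^\omega$ consider the infinite concatenation
\[
 \gamma_z := w_0^{z(0)}\, v_0\, w_1^{z(1)}\, v_1 \cdots,
\]
in which every $w_k$ and $v_k$ takes unit time. It approaches $X$, and the spiral $S_z := S_{\gamma_z}$ lies in $N_\eps(X) \times [0,1]$.

\emph{Step 3. A limit spiral.}
Suppose that $B$ is a compactum and that $\Phi\colon B \to \K(Q)$ is upper semicontinuous with range equivalent to $\Sp(X)$. For every $z$ choose $b_z \in B$ and a homeomorphism $h_z\colon S_z \to \Phi(b_z)$. The inverse of $h_z$ extends over $Q$. So in a fixed countable dense set of maps $Q \to Q \times [0,1]$ there is $r_z$ with $d(r_z h_z,\id) < \eps$. It maps $\Phi(b_z)$ into the open set $W := N_{2\eps}(X) \times [0,1]$. By upper semicontinuity there is a set $B_z \ni b_z$, the closure of a member of a fixed countable base of $B$, such that $r_z[\Phi(b)] \subseteq W$ for all $b \in B_z$.

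There are only countably many pairs $(r_z,B_z)$. By the Baire category theorem, one pair $(r,B')$ occurs for a set of $z$ that is dense among the extensions of some $s \in \omega^{<\omega}$. Hence this set contains points $z_n \supseteq s \cat m_n$ such that $m_n \to \infty$ and $b_{z_n}$ converges to some $b \in B'$. We write $\gamma_n$, $S_n$, $h_n$ for the objects indexed by $z_n$, and put $Y := \Phi(b)$. Then
\[
 d(rh_n,\id) < \eps, \qquad r[Y] \subseteq W, \qquad h_n[S_n] \to^+ Y.
\]
If $\Phi$ is continuous, then $h_n[S_n] \to Y$. All the maps $\gamma_n$ agree on an interval $[0,t_0]$, and on $[t_0,t_0+m_n]$ the map $\gamma_n$ repeats the loop $w_{|s|}$.

The space $Y$ is a spiral, with remainder $X' \cong X$ and ray $\rho\colon [0,\infty) \to Y$. Let $\theta\colon Q \to [0,\infty]$ be a map with $\theta(\rho(t)) = t$ and $\theta = \infty$ on $X'$. Write $r = (r_1,r_2)$, where $r_2$ is the height. Put $Y_L := X' \cup \rho[L,\infty)$ and $\lambda_n := \theta h_n\colon S_n \to [0,\infty]$. For every $L < \infty$, all sufficiently large $n$, and all $x \in S_n$ we have
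\begin{equation}\label{shadow}
\begin{aligned}
 \lambda_n(x) \leq L &\implies d\bigl(x, r\rho(\lambda_n(x))\bigr) < 2\eps, \\
 \lambda_n(x) \geq L &\implies d(x, r[Y_L]) < 2\eps.
\end{aligned}
\end{equation}
This follows by compactness. Any cluster point $y$ of a sequence $h_n(x_n)$, $x_n \in S_n$, lies in $Y$. It equals $\rho(\theta(y))$ if $\theta(y) \leq L$, and it lies in $Y_L$ if $\theta(y) \geq L$.

We note that $\diam r_1[X'] \geq 1/2$. Otherwise $\diam r_1[Y_L] < 1/2$ for some $L$. By \eqref{shadow}, for large $n$ the fibers of $\min(\lambda_n,L)$ on $X$ would have diameter at most $1/2 + 4\eps$, contrary to \eqref{fiber}.

\emph{Step 4. There is $y_0 \in X'$ with $r_2(y_0) > 1/2$.}
Suppose not. Then $r_2 < 3/4$ on $Y_{L_0}$ for some $L_0$. Put $\mu_n(t) := \lambda_n(\gamma_n(t),2^{-t})$. The initial point of the ray of $S_n$ has height $1$, so $\mu_n(0) < L_0$ for large $n$ by \eqref{shadow}.

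Split $[0,t_0]$ into consecutive intervals $I_0,\dots,I_{q-1}$, independent of $n$, on which $\gamma_n$ has diameter less than $1/10$. The same bound holds on $I_q := [t_0,t_0+m_n]$. The closure of every tail of $r_1\rho$ contains $r_1[X']$, so there are $L_0 < L_1 < \dots < L_{q+1} =: L$ with $\diam r_1\rho[L_j,L_{j+1}] > 1/4$. Let $n$ be so large that \eqref{shadow} holds for $L$. Since $1/10 + 4\eps < 1/4$, the set $\mu_n[I_j]$ does not contain $[L_j,L_{j+1}]$. By induction, $\mu_n < L_{j+1}$ on $I_j$. In particular, $\mu_n < L$ on $I_q$, and $L$ does not depend on $n$.

We read the indices of $a_j$ and $T_j$ modulo $3$. There are times $\tau_0 < \dots < \tau_{3m_n-1}$ in $I_q$ with $\gamma_n(\tau_j) = a_j$ and $\gamma_n[\tau_j,\tau_{j+1}] \subseteq N_\eps(T_j \cup T_{j+1})$. By \eqref{shadow}, if $t,t' \in I_q$ and $\mu_n(t) = \mu_n(t')$, then $d(\gamma_n(t),\gamma_n(t')) < 4\eps$. By the choice of $\eps$, the value $\mu_n(\tau_{j+1})$ is therefore not attained on $[\tau_{j-1},\tau_j]$, and $\mu_n(\tau_{j-1})$ is not attained on $[\tau_j,\tau_{j+1}]$. So $\mu_n(\tau_j)$ lies strictly between its two neighbors, and the sequence $(\mu_n(\tau_j))_j$ is monotone.

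The map $r_1\rho$ sends $\mu_n(\tau_j)$ to within $2\eps$ of $a_j$, so it sends consecutive terms to points more than $\eps$ apart. By uniform continuity of $r_1\rho$ on $[0,L]$, consecutive terms differ by at least some $\kappa > 0$ independent of $n$. Thus $(3m_n - 1)\kappa \leq L$, which fails for large $n$.

\emph{Step 5. Compressibility.}
Every subcontinuum of $Y$ that meets both $X'$ and the ray contains a tail of the ray, and so it contains $X'$. After passing to a subsequence, $h_n[X]$ converges to a continuum $Z \subseteq Y$. We have $r_2 \leq \eps$ on $Z$, so $y_0 \notin Z$. Therefore either $Z$ lies in the ray or $Z \subsetneq X'$.

In the first case, for large $n$ the functions $\lambda_n$ are uniformly bounded on $X$. By \eqref{shadow} their fibers in $X$ have diameter at most $4\eps$, contrary to \eqref{fiber}. Hence $Z \subsetneq X'$. We also have $r_1[X'] \subseteq N_{2\eps}(X)$, and $d(r_1h_n,\id) < \eps$ on $X$. Since $\eps$ can be arbitrarily small, $X$ is compressible by Observation~\ref{copy}.

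\emph{Step 6. $\Phi$ is not continuous.}
Suppose that it is, so $h_n[S_n] \to Y$. The points of $S_n$ of height at least $1/4$ form an arc $H_n$. After passing to a subsequence, $h_n[H_n]$ converges to a continuum $H \subseteq Y$, on which $r_2 \geq 1/4 - \eps$.

Every $y \in Y$ is the limit of points $h_n(x_n)$ with $x_n \in S_n$. If $r_2(y) > 1/2$, then $x_n \in H_n$ for large $n$, and so $y \in H$. Thus $H$ contains $y_0$ and the points of the ray close to $y_0$. It follows that $H \supseteq X' \supseteq Z$. This is impossible since $r_2 \leq \eps$ on $Z$. By Theorem~\ref{known}(ii), $\Sp(X)$ is not strongly compactifiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
If $X$ is an arc or a circle, then $\Sp(X)$ is strongly compactifiable by Propositions~\ref{arclike} and~\ref{circle}. An arc is compressible, since it has small retractions onto proper subarcs. Every other nondegenerate Peano continuum contains a simple triod \cite[Exercise 8.40]{Nadler}, and for it both claims follow from Theorem~\ref{triod} and Proposition~\ref{compress}.
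\end{proof}

\begin{example}\label{examples}
A continuum is compressible whenever its identity is a uniform limit of non-surjective self-maps. This covers compact connected manifolds with nonempty boundary, connected graphs with an endpoint, nondegenerate dendrites, and the Hilbert cube.

Let $X$ be a compressible ANR. Composing $r$ and $u_n$ with a neighborhood retraction onto $X$, we obtain self-maps $r'$ and $u'$ of $X$ such that $u'$ is not surjective and $r'u'$ is arbitrarily close to $\id_X$. Conversely, such maps witness compressibility. If $r'u'$ is close enough to $\id_X$, it is homotopic to it, and so $u'$ is injective on homology modulo $2$.

For a closed connected manifold this is impossible, because removing a point kills the top homology. For a connected graph without endpoints it is impossible as well, because every proper subcontinuum has a smaller first Betti number. So the circle is the only closed manifold, and the only graph without endpoints, over which the spirals are compactifiable.
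\end{example}

Together with Observation~\ref{polishable}, this determines all relations among the four properties from \cite{BBMPV} for classes of compacta.

\begin{corollary}
For classes of compacta we have
\[
 \text{strongly compactifiable} \implies \text{compactifiable} \implies \text{strongly Polishable} \iff \text{Polishable}.
\]
The first two implications cannot be reversed even for one-dimensional continua, as is shown by the spirals over a simple triod and over a theta-curve, respectively.
\end{corollary}

For strong compactifiability, Proposition~\ref{arclike} and Theorem~\ref{triod} leave only the remainders that contain no triod and are not arc-like. Among them we have treated just the circle.

\begin{question}
For which continua $X$ that are not locally connected is $\Sp(X)$ compactifiable? If $\Sp(X)$ is strongly compactifiable, must $X$ be arc-like or circle-like?
\end{question}

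\end{document}
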